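\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\alg}[1]{\textsc{#1}}
\newcommand{\lcc}{\alg{LambdaCC}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}

\title{Two is the Approximation Threshold for \lcc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\lcc is a graph clustering objective whose resolution parameter $\lambda\in(0,1)$ moves it between sparsest cut and cluster deletion. Veldt, Gleich, and Wirth gave a 3-approximation for $\lambda>1/2$ and asked what happens for small $\lambda$. We give a deterministic $(2+\eps)$-approximation for all $\lambda\ge1/2$, and more generally for all $\lambda$ above any positive constant, with $\lambda$ part of the input. This is optimal under the Unique Games Conjecture. For each fixed $\lambda$ we obtain the smaller factor $\max\{5/3,\,2-\lambda\}+\eps$. We then prove, under the same conjecture, that the best factor for fixed $\lambda$ tends to 2 as $\lambda\to0$. If $\lambda$ may be arbitrarily small and is part of the input, the Small-Set Expansion Hypothesis rules out every constant factor.
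\end{abstract}

\section{Introduction}
Graph clustering asks for a partition of a network into groups that are well connected inside and poorly connected to each other. How dense a group should be depends on the application, so many objectives include a resolution parameter. In the \lcc framework of Veldt, Gleich, and Wirth~\cite{VGW}, a clustering pays $1-\lambda$ for each edge that it cuts and $\lambda$ for each non-adjacent pair that it keeps together. Small values of $\lambda$ lead to sparsest cut, $\lambda=1/2$ is unweighted correlation clustering, and values near one give cluster deletion.

The main algorithmic results of~\cite{VGW} are a 3-approximation for $\lambda>1/2$ and a 2-approximation for cluster deletion. The latter is now known to be optimal under the Unique Games Conjecture (UGC). This leaves two questions. Can the factor 2 be reached on the whole interval $[1/2,1)$? And, as asked in~\cite{VGW}, do small values of $\lambda$ admit a similar guarantee, or is the problem harder there?

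\paragraph{Our Contributions}
We answer both questions for standard (unit node weight) \lcc. All of our algorithms are deterministic. We provide:
\begin{itemize}[nosep]
\item A $(1+1/\lambda)$-approximation that rounds the same linear program as~\cite{VGW} (Theorem~\ref{thm:split}).
\item A $(\max\{5/3,2-\lambda\}+\eps)$-approximation for every fixed $\lambda$ (Theorem~\ref{thm:fixed}).
\item A $(2+\eps)$-approximation for all $\lambda\in[\lambda_0,1)$, whose running time is a polynomial depending only on $\lambda_0>0$ and $\eps$. The constant 2 is optimal under the UGC (Theorem~\ref{thm:uniform}).
\item A proof that, under the UGC, a factor $2-\eps$ is NP-hard for every sufficiently small fixed $\lambda$ (Theorem~\ref{thm:hard}). Thus every fixed $\lambda$ admits a factor below 2, but no constant below 2 serves them all.
\item A proof that the lower limit $\lambda_0$ is necessary under the Small-Set Expansion Hypothesis (Theorem~\ref{thm:sse}).
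\end{itemize}

\section{Background and Related Work}
Let $G=(V,E)$ be an unweighted graph on $n$ nodes, and let $E^-$ be its set of non-adjacent pairs, or \emph{non-edges}. Node $v$ has degree $d_v$ and closed neighborhood $N[v]$. For $S\subseteq V$, let $\vol(S)=\sum_{v\in S}d_v$, let $\cut(S)$ count the edges leaving $S$, and let $e^-(S)$ count the non-edges inside $S$. The parameter $\lambda$ is always rational.

\subsection{Correlation Clustering and \lcc}
Put $\alpha=\lambda/(1-\lambda)$. After dividing the objective by $1-\lambda$, a clustering costs the sum over its clusters of
\[ c(S)=\tfrac12\cut(S)+\alpha\,e^-(S). \]
We write $\OPT$ for the minimum cost. It is bounded below by the \emph{metric LP}
\begin{equation}\label{eq:metric}
\min\ \sum_{uv\in E}x_{uv}+\alpha\sum_{uv\in E^-}(1-x_{uv})
\quad\text{subject to}\quad x_{uv}\le x_{uw}+x_{wv},\quad 0\le x_{uv}\le1 .
\end{equation}
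The case $\alpha=1$ is the problem of Bansal et al.~\cite{BBC}, for which this LP has integrality gap between 2 and 2.06~\cite{CGW,CMSY}. For $\lambda<1/2$, Jafarov et al.~\cite{JKMM} round the LP within a factor $3+2\ln(1/\alpha)$. Its integrality gap is unbounded as $\lambda\to0$~\cite{GVW,JKMM}.

Like~\cite{VGW}, we use a theorem of van Zuylen and Williamson. Here $w^+_{ij}$ is the cost of separating a pair and $w^-_{ij}$ is the cost of keeping it together.

\begin{theorem}[{\cite[Theorem 3.1]{vZW}}]\label{thm:pivot}
Let $F$ be a graph on $V$ and let $b_{ij}\ge0$ be budgets such that
\begin{enumerate}[label=(\roman*),nosep]
\item $w^-_{ij}\le b_{ij}$ for $ij\in F$, and $w^+_{ij}\le b_{ij}$ for $ij\notin F$;
\item $w^+_{ij}+w^+_{jk}+w^-_{ik}\le b_{ij}+b_{jk}+b_{ik}$ whenever $ij,jk\in F$ and $ik\notin F$.
\end{enumerate}
Then deterministic pivoting on $F$ finds in polynomial time a clustering of cost at most $\sum_{i<j}b_{ij}$.
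\end{theorem}

\subsection{The Cluster LP}
Cao et al.~\cite{CCLLNV} introduced a stronger relaxation with one variable for each possible cluster. We use its covering form,
\begin{equation}\label{eq:cover}
\min\ \sum_S c(S)z_S\quad\text{subject to}\quad\sum_{S\ni v}z_S\ge1\ \ (v\in V),\qquad z\ge0 .
\end{equation}
For $\alpha=1$, Garc\'ia-Soriano and Schohn~\cite{GS} solve the cluster LP by approximate dual separation and obtain the current best factor, $1.3865+\eps$. They also describe an extension of their oracle to bounded weights. Since the cluster LP can be rounded within a factor 2 for any weights~\cite{CCLLNV}, a factor $2+\eps$ for \emph{fixed} $\lambda$ should be regarded as implicit in these papers. The same factor is known for pseudometric weights~\cite{FLL} and for cutting a graph into pieces of bounded size~\cite{GLLMW}. What is new here is to go below 2 for every fixed $\lambda$, to remove the dependence of the running time on $1/(1-\lambda)$, and to prove the matching hardness as $\lambda\to0$.

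\subsection{Cluster Deletion}
Cluster deletion is the case $\alpha=\infty$. Three independent papers show that a factor $2-\eps$ is NP-hard under the UGC~\cite{Adr,AKV,CXa}. Cao and Xu~\cite{CXb} recently gave a $(2+\eps)$-approximation for unweighted correlation clustering with hard constraints, which does not include large finite penalties. We use their \emph{Repulsion} operation, which separates a metric ball from its complement and recurses on both sides.

\subsection{Hardness Assumptions}
A unique game is a bipartite graph with a permutation $\pi_e$ of $[R]$ on each edge $e=(a,b)$. A labeling $\ell$ satisfies $e$ if $\ell(b)=\pi_e(\ell(a))$, and the value is the largest fraction of edges that can be satisfied. We use the UGC~\cite{Khot} in the following form.
\begin{quote}
For every $\eta>0$ there are $R$ and $d$ such that, for unique games of maximum degree $d$, it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$.
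\end{quote}
The degree bound is standard: apply degree reduction~\cite[Lemma 4.1]{Dinur}, subdivide edges to obtain a simple bipartite graph, and apply parallel repetition~\cite{Rao}. The losses in these steps do not depend on $R$. A proof of the UGC has been announced~\cite{OAI}, but we treat it as a hypothesis.

Raghavendra et al.~\cite[Theorem 3.5 and the proof of Corollary 3.6]{RST} derive the following from the Small-Set Expansion Hypothesis (SSEH).
\begin{quote}
There is $c_0>0$ such that for all small $\eps>0$ and all $q$, it is NP-hard to distinguish two cases for a weighted graph of total volume 1. \textsc{Yes}: a partition into $q$ sets of volume $1/q$ cuts weight at most $\eps$. \textsc{No}: every set with volume in $(1/10,1/2)$ has cut weight at least $c_0\sqrt\eps$.
\end{quote}

\section{Theoretical Results}
This section contains the lower bounds. We first show that \lcc can express the problem of cutting a graph into small pieces, and then prove that this problem is hard.

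\subsection{Connection to Partitioning into Small Pieces}
Let $H$ be a loopless multigraph with degrees $d_v$ and multiplicities $\mu_{uv}$, and take integers $b_v\ge\max\{2,d_v+1\}$. The \emph{blow-up} of $H$ replaces each vertex $v$ by a clique on $b_v$ nodes. Each edge of $H$ becomes an edge between the corresponding cliques, and these edges form a matching.

\begin{lemma}\label{lem:blow}
For the blow-up, $\OPT$ is the minimum over partitions of $H$ of the number of cut edges plus $\alpha\sum(b_ub_v-\mu_{uv})$, where the sum is over pairs of distinct vertices in a common part. Each summand lies between $b_ub_v/2$ and $b_ub_v$.
\end{lemma}
\begin{proof}
If a clustering splits the clique of $v$, make that clique a cluster of its own. This restores at least $b_v-1\ge d_v$ edges, cuts at most $d_v$, and puts no new non-edge inside a cluster. So some optimal clustering splits no clique, and its cost is as stated. Finally, $\mu_{uv}<b_u\le b_ub_v/2$.
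\end{proof}

\subsection{Connection to Unique Games}
A \emph{ring game} has $k=m+1$ players $0,\dots,m$, a label set $\Sigma$, and a finite set $\cT$ of \emph{cells}. For each cell $T$ and player $j$ there are a \emph{question} $Q_j(T)$, a \emph{key} $P_j(T)$, and a permutation $\pi_{T,j}$ of $\Sigma$. We require that
\[ P_i(T)\text{ is determined by }Q_j(T)\text{ whenever }i\ne j, \]
so each player knows every key except possibly its own. The game has \emph{degree} $D$ if each $P_i$ takes each value on at most $D$ cells. The same is then true of each $Q_j$. A family of lists $L_j(Q)\subseteq\Sigma$ \emph{wins} the cell $T$ if
\[ \bigcap_{j}\pi_{T,j}^{-1}\bigl(L_j(Q_j(T))\bigr)\neq\emptyset . \]
Without any one player, the game falls into components of bounded size. With all of the players it is hard.

\begin{lemma}\label{lem:ring}
Assume the UGC. For all $m\ge2$, $K\ge1$, and $\gamma>0$, there are $D$ and $\Sigma$ such that it is NP-hard to distinguish two cases for ring games of degree $D$. \textsc{Yes}: some lists of size one win at least a $1-\gamma$ fraction of the cells. \textsc{No}: all lists of size at most $K$ win at most a $\gamma$ fraction.
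\end{lemma}
\begin{proof}
Start from a unique game with parameters $\eta,R,d$. Define a base game whose cells are the pairs $(e,s)$, with $e=(a,b)$ an edge and $s\in\{1,\dots,m\}$ a position. Let
\[ Q_0(e,1)=a,\qquad Q_m(e,m)=b,\qquad Q_j(e,j)=Q_j(e,j+1)=(e,\{j,j+1\})\quad(0<j<m), \]
and let $Q_j(e,s)=(e,s)$ in all other cases. The key $P_i(e,s)$ is $a$ if $s\le i$ and $b$ otherwise. Two cells with the same $Q_j$ have the same $P_i$ for every $i\neq j$, as required. All permutations are the identity except $\pi_{(e,m),m}=\pi_e$. Our game is the $t$-fold coordinatewise product of the base game, so $\Sigma=[R]^t$ and $D=(dm)^t$.

Suppose $\ell$ satisfies a $1-\eta$ fraction of the edges. In each coordinate, answer question $b$ with $\ell(b)$, and answer any question containing $a$ or $e=(a,b)$ with $\ell(a)$. This wins at least a $1-t\eta$ fraction of the cells.

Now let the unique game have value at most $\eta$, and suppose lists of size at most $K$ win more than a $\gamma$ fraction. Choosing one random label from each list, we find single labels $L_j(Q)$ that win a set $\cA$ of density $p>\gamma K^{-k}$. Consider a random walk in which $T_1$ is a uniform cell and, for $0<j<m$, the cell $T_{j+1}$ is uniform among those with the same $Q_j$ as $T_j$. Let $\mathcal E$ be the event that $T_1,\dots,T_m\in\cA$.

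We claim that $\Pr[\mathcal E]\ge p^m$. Let $r_j(T)$ be the density of $\cA$ among the cells with question $Q_j(T)$. The average of $1/r_j$ over $\cA$ is at most $1/p$, so the average of $\log r_j$ over $\cA$ is at least $\log p$. Compare our walk with the one that makes every choice uniformly inside $\cA$. In that walk each $T_j$ is uniform on $\cA$, and the ratio of the probabilities of a path is $p\prod_{j=1}^{m-1}r_j(T_j)$. The expectation of this ratio under the second walk is $\Pr[\mathcal E]$, so Jensen's inequality proves the claim.

Players $0,\dots,m-1$ have identity permutations. Hence on $\mathcal E$ the winning label is the same in all of $T_1,\dots,T_m$, and
\begin{equation}\label{eq:ends}
L_m(Q_m(T_m))=\pi_{T_m,m}\bigl(L_0(Q_0(T_1))\bigr).
\end{equation}
The walk acts independently on the coordinates. In each coordinate the edge stays fixed and is independent of the positions. Call a coordinate \emph{active} if its positions are $1,2,\dots,m$, which has probability $2^{1-m}/m$. Condition on all positions, suppose some coordinate is active, and condition also on the edges in all other coordinates. If $(a,b)$ is the remaining random edge, then $Q_0(T_1)$ depends only on $a$ and $Q_m(T_m)$ depends only on $b$. The two answers in this coordinate therefore form a labeling of the unique game, and~\eqref{eq:ends} holds with probability at most $\eta$. Thus
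\[ (\gamma K^{-k})^m<\Pr[\mathcal E]\le\eta+(1-2^{1-m}/m)^t . \]
This is false if we choose $t$ large and then $\eta$ small. We also take $\eta\le\gamma/t$.
\end{proof}

We will need Friedgut's junta theorem~\cite{Friedgut} for functions with an arbitrary range. For a function $f$ on a Boolean cube, let $\Inf_i(f)$ be the probability that flipping bit $i$ changes $f$. The \emph{total influence} is $\sum_i\Inf_i(f)$.

\begin{lemma}\label{lem:junta}
For all $I,\delta>0$ there is $K=K(I,\delta)$ with the following property. If $f$ has total influence at most $I$, there is a set $J$ of at most $K$ bits such that rerandomizing the bits outside $J$ changes $f$ with probability at most $\delta$.
\end{lemma}
\begin{proof}
Let $J=\{i:\Inf_i(f)\ge\theta\}$, so $|J|\le I/\theta$. Assign independent random signs to the values of $f$, giving a $\pm1$-valued function $h$ with $\Inf_i(h)\le\Inf_i(f)$. The probability in question is the expectation of $\sum_{S\not\subseteq J}\hat h(S)^2$. Hypercontractivity gives $\sum_{S\ni i}3^{1-|S|}\hat h(S)^2\le\Inf_i(h)^{3/2}$; see~\cite[Chapter 9]{OD}. Separating the sets with $|S|>r$ from the rest yields
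\[ \sum_{S\not\subseteq J}\hat h(S)^2\le I/r+3^rI\sqrt\theta . \]
Choose $r$ large and then $\theta$ small.
\end{proof}

\subsection{Hardness of a Factor Below 2}
We turn each cell into a family of paths that pass once around the players. In a \textsc{Yes} instance such a path is cut about once on average. In a \textsc{No} instance the paths can be closed into cycles, and a cycle that is cut at all is cut twice. The use of auxiliary cube edges to restrict the possible partitions is inspired by the reductions of Manokaran et al.~\cite{MNRS} for metric labeling.

\begin{theorem}\label{thm:pieces}
Assume the UGC. For all $\eps\in(0,1)$ and $C\ge1$ there are constants $\Delta$ and $a$ such that the following is NP-hard. Given a loopless multigraph $H$ of maximum degree at most $\Delta$ and an integer $U$ with $|V(H)|\le aU$, distinguish between:
\begin{itemize}[nosep]
\item \textsc{Yes}: some partition with $\sum_S|S|^2\le aU$ cuts at most $(1+\eps)U$ edges.
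\item \textsc{No}: every partition with $\sum_S|S|^2\le CaU$ cuts at least $(2-\eps)U$ edges.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $m=2^b\ge2/\eps$, $k=m+1$, and $\gamma\le\eps/(4k)$ with $1/\gamma$ an integer. Put $W=kb/\gamma$, $I=2W/\gamma$, and $K=K(I,\gamma/(2k))$. Take a ring game from Lemma~\ref{lem:ring} with these $m,K,\gamma$. Let $M=m^{|\Sigma|}$, and let $q$ be a large constant chosen below. We write elements of $\mathbb Z_m=\{0,\dots,m-1\}$ with $b$ bits, so $\mathbb Z_m^\Sigma$ is a Boolean cube.

\paragraph{Construction.}
For $\omega=(\omega_0,\dots,\omega_m)\in[q]^k$, let $\omega_{-j}$ omit the entry $\omega_j$. For each triple $(T,\omega,x)\in\cT\times[q]^k\times\mathbb Z_m^\Sigma$ and player $j$, the graph $H$ has the vertex
\[ v_j(T,\omega,x)=\bigl(j,\ Q_j(T),\ \omega_{-j},\ x\circ\pi_{T,j}^{-1}\bigr). \]
Equal tuples are the same vertex. The $M$ vertices sharing their first three entries form a \emph{cube}. Each triple contributes two kinds of edges.
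\begin{itemize}[nosep]
\item There are $k$ \emph{ring edges}, each of multiplicity $W$. They join $v_j(T,\omega,x)$ to $v_{j+1}(T,\omega,x)$ for $j<m$, and $v_m(T,\omega,x)$ to $v_0(T,\omega,x-\mathbf 1)$, where $\mathbf 1$ is the all-ones vector.
\item For each $j$ and each $x'$ differing from $x$ in one bit, a \emph{cube edge} joins $v_j(T,\omega,x)$ to $v_j(T,\omega,x')$.
\end{itemize}
Each vertex arises from at most $Dq$ triples, so degrees are bounded by a constant $\Delta$. Set
\[ U=WM|\cT|q^k,\qquad aU=k^2DM^2|\cT|q^{2m-1}. \]
Then $a$ is a constant, and $|V(H)|\le kM|\cT|q^m\le aU$.

\paragraph{The \textsc{Yes} case.}
Let $L_j(Q)$ be labels winning a $1-\gamma$ fraction of the cells. For a vertex $(j,Q,\omega_{-j},y)$, let $\sigma=y(L_j(Q))$. Put $i=\sigma$ if $\sigma<j$, and $i=\sigma+1$ otherwise. Since $i\ne j$, the vertex determines $P_i$ and $\omega_i$, and we place it in the part named $(i,P_i,\omega_i)$. A part has at most $kDMq^{m-1}$ vertices, so $\sum|S|^2\le aU$.

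Suppose $T$ is won with label $\ell$. Then $\sigma=x(\ell)$ at every $v_j(T,\omega,x)$. The ring edge from player $j<m$ to player $j+1$ is cut only if $x(\ell)=j$, and the last ring edge is cut only if $x(\ell)=0$. Each of these events has probability $1/m$. For any triple, only the $kb=\gamma W$ cube edges that change a player's selected label can be cut. The total cut is therefore at most $(k/m+k\gamma+\gamma)U\le(1+\eps)U$.

\paragraph{The \textsc{No} case.}
Take a partition with $\sum|S|^2\le CaU$ that cuts fewer than $2U$ edges. Each pair $(T,\omega)$ determines $k$ cubes, one for each player. We discard three sets of pairs, each of density at most $\gamma$.

First, discard $(T,\omega)$ if a single part $S$ meets all $k$ of its cubes. To count these pairs, let $S_T$ be the set of vertices of $S$ of the form $v_j(T,\cdot,\cdot)$. For fixed $S$ and $T$, each of the $k$ projections $\omega\mapsto\omega_{-j}$ maps the offending $\omega$ to at most $|S_T|$ points. By the Loomis--Whitney inequality~\cite{LW}, there are at most $|S_T|^{1+1/m}$ such $\omega$. Now
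\[ \sum_{S,T}|S_T|=kM|\cT|q^m\qquad\text{and}\qquad\sum_{S,T}|S_T|^2\le D\sum_S|S|^2\le DCaU . \]
By H\"older's inequality, the discarded fraction is at most
\[ \frac{(kM|\cT|q^m)^{1-1/m}(DCaU)^{1/m}}{|\cT|q^{m+1}}=kM\Bigl(\frac{CkD^2M}{q}\Bigr)^{1/m}. \]
We choose $q$ so that this is at most $\gamma$.

Second, view the partition as a function on each cube. Counting cut cube edges shows that the total influences on the $k$ cubes of $(T,\omega)$ sum to less than $2W$ on average. Discard the pair if this sum exceeds $I=2W/\gamma$.

Third, give each cube of total influence at most $I$ the list of labels that own a bit in the set $J$ of Lemma~\ref{lem:junta}. Give other cubes the empty list. For fixed $\omega$, the list of player $j$ depends only on its question and has size at most $K$. So these lists win at most a $\gamma$ fraction of the cells. Discard $(T,\omega)$ if $T$ is won.

Fix a remaining pair and abbreviate $v_j(x)=v_j(T,\omega,x)$. Since $T$ is not won, we can partition $\Sigma$ into sets $B_0,\dots,B_m$ such that $\pi_{T,j}(B_j)$ avoids the list of player $j$. Let $x^0$ be uniform in $\mathbb Z_m^\Sigma$, and put $x^{j+1}=x^j+\mathbf 1_{B_j}$. Every $x^j$ is uniform, and $x^{m+1}=x^0+\mathbf 1$.

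The vertices $v_j(x^j)$ and $v_j(x^{j+1})$ agree on the bits in $J$. Comparing both with a common rerandomization shows that they lie in different parts with probability at most $\gamma/k$. Hence, with probability at least $1-\gamma$, they lie in a common part $S_j$ for every $j$. The sequence $S_0,\dots,S_m$ is not constant, because of the first discarding step. It therefore changes at least twice when read cyclically. Each change cuts one of the ring edges
\[ v_j(x^{j+1})\,v_{j+1}(x^{j+1})\quad(j<m),\qquad v_m(x^{m+1})\,v_0(x^0). \]
Each of these is the corresponding ring edge of a triple $(T,\omega,x)$ with $x$ uniform. So on average at least $2(1-\gamma)$ of the $k$ ring edges of $(T,\omega,x)$ are cut. The total cut is at least $2(1-\gamma)(1-3\gamma)U\ge(2-\eps)U$.
\end{proof}

\begin{theorem}\label{thm:hard}
Assume the UGC. For every $\eps>0$ there is $\lambda_\eps>0$ such that, for every fixed $\lambda\in(0,\lambda_\eps]$, it is NP-hard to approximate \lcc within a factor $2-\eps$, even on graphs of bounded degree.
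\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:pieces} with $C=1+8/\eps$. If $\alpha\le\eps/(a(\Delta+1)^2)$, there is an integer $B\ge\Delta+1$ with $\eps/a\le\alpha B^2\le4\eps/a$. Form the blow-up of $H$ with every $b_v=B$, and use Lemma~\ref{lem:blow}.

In the \textsc{Yes} case, $\OPT\le(1+\eps)U+\alpha B^2aU/2\le(1+3\eps)U$. In the \textsc{No} case, a partition either cuts at least $(2-\eps)U$ edges or has $\sum|S|^2>CaU$. In the latter event more than $(C-1)aU/2$ pairs share a part, and they cost at least $\alpha B^2(C-1)aU/4\ge2U$. The gap is $(2-\eps)/(1+3\eps)$, and we rescale $\eps$.
\end{proof}

\subsection{Connection to Small-Set Expansion}
The next theorem concerns values of $\lambda$ that decrease with the size of the graph.

\begin{theorem}\label{thm:sse}
Assume the SSEH. If $\lambda\in(0,1)$ is part of the input, it is NP-hard to approximate \lcc within any constant factor.
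\end{theorem}
\begin{proof}
Use the problem of~\cite{RST} with small $\eps$ and $q=\lceil\eps^{-1/2}\rceil$. Scale and round the weights to obtain a multigraph of polynomial total volume $\Gamma$, changing all scaled volumes and cuts by $o(\Gamma)$. We may assume $1\le d_v\le\Gamma/16$, since isolated vertices can be dropped and a larger degree reveals a \textsc{No} instance. Take $b_v=2d_v$, delete any loops, form the blow-up, and set $\alpha=\sqrt\eps/\Gamma$.

In the \textsc{Yes} case, Lemma~\ref{lem:blow} gives $\OPT\le\eps\Gamma+2\alpha\Gamma^2/q+o(\Gamma)\le(3\eps+o(1))\Gamma$. In the \textsc{No} case, a part of volume greater than $\Gamma/8$ costs at least $\alpha(\vol(S)^2-\sum_{v\in S}d_v^2)\ge\sqrt\eps\,\Gamma/128$. If there is no such part, some union of parts has volume in $(\Gamma/8,\Gamma/4]$, and at least $(c_0\sqrt\eps-o(1))\Gamma$ edges are cut. The gap is $\Omega(\eps^{-1/2})$.
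\end{proof}

\subsection{Summary of Approximations}
Table~\ref{tab:approx} places these lower bounds beside the algorithms of the next section.

\begin{table}[h]
\centering
\caption{Approximation factors for standard \lcc. For fixed $\lambda$, a factor $2+\eps$ is implicit in~\cite{CCLLNV,GS}. At and near $\lambda=1/2$, the algorithm of~\cite{GS} remains better than ours.}
\label{tab:approx}
\smallskip
\begin{tabular}{llll}
\toprule
Regime & Earlier & This paper & Hardness\\
\midrule
$\lambda\in(1/2,1)$ in the input & $3$~\cite{VGW} & $2+\eps$ & $2-\eps$ (UGC)~\cite{Adr,AKV,CXa}\\
fixed $\lambda\ge1/3$ & $2+\eps$ & $5/3+\eps$ & \\
fixed $\lambda<1/3$ & $2+\eps$ & $2-\lambda+\eps$ & $2-o(1)$ as $\lambda\to0$ (UGC)\\
$\lambda\in(0,1/2)$ in the input & $O(\log(1/\lambda))$~\cite{JKMM} & & no constant (SSEH)\\
\bottomrule
\end{tabular}
\end{table}

\section{Algorithms}
We give two algorithms. The first rounds the metric LP and is strongest when $\lambda$ is near one. The second rounds the cluster LP and runs in polynomial time when $\lambda$ is bounded away from zero and one. Together they give the factor $2+\eps$.

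\subsection{$(1+1/\lambda)$-Approximation from the Metric LP}
Let $x$ solve~\eqref{eq:metric}, and put $\rho=1+1/\lambda=2+1/\alpha$. Give each pair a budget of $\rho$ times its LP cost. Call a split of a block into two nonempty parts \emph{affordable} if the number of edges it cuts is at most the total budget of the pairs it separates. Algorithm~\ref{alg:split} makes affordable splits of two kinds for as long as it can.

\begin{algorithm}[h]
\caption{\alg{splitLP}}\label{alg:split}
\begin{algorithmic}
\State Solve LP~\eqref{eq:metric}, and start with the single block $V$
\While{some block $B$ has an affordable split $(X,B\setminus X)$ in which, for some $v\in B$,
\\ \hspace{2cm}$X=\{u\in B:x_{uv}<2/\rho\}$ or $X=\{v\}$}
\State Replace $B$ by $X$ and $B\setminus X$
\EndWhile
\State Return the blocks
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:split}
For every $\lambda\in(0,1)$, \alg{splitLP} returns a clustering whose cost is at most $1+1/\lambda$ times the value of LP~\eqref{eq:metric}.
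\end{theorem}
\begin{proof}
The budgets of separated pairs pay for all cut edges. It remains to show that the budgets inside each final block $B$ sum to at least $\alpha\,e^-(B)$. We may assume $|B|\ge2$.

Write $r_{uv}=2-\rho x_{uv}$, and call a pair \emph{close} if $r_{uv}>0$. An edge has budget $2-r_{uv}$, and a non-edge has budget $\rho\alpha(1-x_{uv})=1+\alpha r_{uv}$. Let $p_{uv}$ be the cost of separating the pair minus its budget, so that
\[ p_{uv}=r_{uv}-1\quad(uv\in E),\qquad p_{uv}=r_{uv}-1-(1+\alpha)r_{uv}\quad(uv\in E^-). \]
A split is affordable exactly when the sum of $p$ across it is at most zero. Close pairs have $p_{uv}\le r_{uv}-1$, and all other pairs have $p_{uv}\le0$.

\paragraph{All pairs in $B$ are close.}
This step is the Repulsion argument of Cao and Xu~\cite{CXb}. Sum $p$ across the boundary of the ball $\{u\in B:r_{uv}>0\}$, and sum over all centers $v\in B$. Pairs that are not close contribute at most zero. The remaining terms group into triples $v,u,w$ in which $vu$ and $uw$ are close but $vw$ is not. Center $v$ cuts $uw$ and center $w$ cuts $uv$, so the triple contributes
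\[ p_{uv}+p_{uw}\le2-\rho(x_{uv}+x_{uw})\le r_{vw}\le0 . \]
Balls equal to $B$ contribute nothing. If any ball were a proper subset of $B$, some proper ball would therefore give an affordable split.

\paragraph{The non-edges in $B$ are paid for.}
For $v\in B$ define
\[ s_v=\frac1{|B|}\sum_{u\in B}(1-\rho x_{uv})\le1,\qquad R_v=\sum_{w\in B:\ vw\in E^-}r_{vw}\ge0, \]
where the first sum includes $u=v$. The sum of $p$ across the split $(\{v\},B\setminus\{v\})$ is $|B|s_v-1-(1+\alpha)R_v$. This is positive, because the split is not affordable. Hence $s_v>0$ and $|B|\ge(1+\alpha)R_v/s_v$. Averaging the triangle inequality $x_{vw}\le x_{vu}+x_{uw}$ over $u\in B$ gives $r_{vw}\ge s_v+s_w$. With all sums taken inside $B$,
\begin{align*}
\sum_{v<w}\rho x_{vw}=\frac{|B|}2\sum_v(1-s_v)
&\ge(1+\alpha)\sum_v R_v\,\frac{1-s_v}{2s_v}\\
&=(1+\alpha)\sum_{vw\in E^-}r_{vw}\Bigl(\frac1{2s_v}+\frac1{2s_w}-1\Bigr)
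\ge(1+\alpha)\sum_{vw\in E^-}(2-r_{vw}).
\end{align*}
The last step uses $1/s_v+1/s_w\ge4/(s_v+s_w)\ge4/r_{vw}$. The budget of a non-edge equals $\rho x_{vw}+(1+\alpha)r_{vw}-1$. So the budgets inside $B$ sum to at least $(1+2\alpha)e^-(B)$, which is more than we need.
\end{proof}

The factor is below 3 for every $\lambda>1/2$ and tends to 2 as $\lambda\to1$. Large stars show that the integrality gap of~\eqref{eq:metric} is at least 2 for every $\lambda$.

\subsection{Solving the Cluster LP}
The next lemma follows the dual separation approach of~\cite{GS}, including its division into three cost regimes. We include a short proof for \lcc weights. It uses the following result of Arora, Karger, and Karpinski~\cite{AKK}. For fixed $A$ and $\delta>0$, consider a quadratic polynomial in $N$ binary variables with quadratic coefficients in $[-A,A]$ and linear coefficients in $[-AN,AN]$. Its minimum can be found within an additive $\delta N^2$ in deterministic polynomial time.

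\begin{lemma}\label{lem:solve}
Fix $\lambda_0,\eps\in(0,1/2)$. For $\lambda\in[\lambda_0,1-\lambda_0]$, one can find in polynomial time a solution of~\eqref{eq:cover} with polynomial support and value at most $(1+2\eps)\OPT$.
\end{lemma}
\begin{proof}
If $\OPT=0$, then $G$ is a disjoint union of cliques and there is nothing to do. The dual of~\eqref{eq:cover} maximizes $q(V)=\sum_vq_v$ over $q\ge0$, subject to $\Psi(S):=c(S)-q(S)\ge0$ for all $S$. We will give an oracle that finds a set with $\Psi(S)<0$ whenever $q(V)>(1+\eps)\OPT$.

Such an oracle suffices. For each of the polynomially many candidate values $\tau=i+\alpha j$ of $\OPT$, run the ellipsoid method~\cite{GLS} on the dual constraints together with $q(V)=(1+2\eps)\tau$. Abandon the run if the oracle fails. For $\tau=\OPT$ it never fails, so the run collects polynomially many constraints that are jointly infeasible. Dual feasibility is preserved by scaling $q$ down. By duality, LP~\eqref{eq:cover} restricted to all collected sets and the singletons has value at most $(1+2\eps)\OPT$.

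We now describe the oracle. We have
\begin{equation}\label{eq:psi}
\Psi(S)=\sum_{v\in S}(d_v/2-q_v)-|E(S)|+\alpha\,e^-(S),
\end{equation}
where $E(S)$ is the set of edges inside $S$. If some linear coefficient is negative, return that singleton. Assume that none is. Some cluster $S^*$ of an optimal clustering has $\Psi(S^*)<-\eps c^*$, where $c^*=c(S^*)$. Let $s=|S^*|$. Since $\Psi(S^*)\ge-s^2/2$, we get $c^*<s^2/(2\eps)$ and $\vol(S^*)\le2c^*+s^2\le2s^2/\eps$. Put $A=\max\{1,\alpha,1/\alpha\}$ and $\theta=\eps/(4A^3)$. The oracle tries both of the following procedures.

\paragraph{Case 1: $c^*\le\theta s^2$.}
We have $\sum_{u\in S^*}|N[u]\triangle S^*|=\cut(S^*)+2e^-(S^*)\le2Ac^*$. So some $u$ has $h:=|N[u]\triangle S^*|\le2Ac^*/s$. Try all $u$ and $h$. Let $X$ consist of the $h$ nodes $v$ with the smallest values of $\Psi(N[u]\triangle\{v\})-\Psi(N[u])$. By~\eqref{eq:psi}, the effect of changing $h$ nodes differs from the sum of the individual effects by at most $Ah^2/2$. Therefore
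\[ \Psi(N[u]\triangle X)\le\Psi(S^*)+Ah^2\le\Psi(S^*)+\eps c^*<0 . \]

\paragraph{Case 2: $c^*>\theta s^2$.}
Put $\zeta=\eps\theta/2$ and $p=\lceil\lambda^{-1}\ln(3/\zeta)\rceil$. Making a node of $S^*$ a singleton does not improve the optimal clustering, so each $v\in S^*$ has at least $\lambda(s-1)$ neighbors in $S^*$. Thus $|N[v]\cap S^*|\ge\lambda s$. Let $Y$ be the union of the closed neighborhoods of $p$ independent uniform nodes of $S^*$. Then $\mathbb E|S^*\setminus Y|\le\zeta s/3$ and $\mathbb E|Y|\le3ps/\eps$. By Markov's inequality, some choice has $|S^*\setminus Y|\le\zeta s$ and $|Y|\le9ps/\eps$. Try all $n^p$ choices.

Deleting a node from a subset of $S^*$ increases $\Psi$ by at most $s$, so $\Psi(S^*\cap Y)<-\zeta s^2$. Nodes whose linear coefficient exceeds $|Y|$ belong to no minimizer of $\Psi$ over subsets of $Y$, and we exclude them. Now use~\cite{AKK} to minimize $\Psi$ over subsets of $Y$ within an additive $\zeta(\eps/9p)^2|Y|^2\le\zeta s^2$. The resulting set has $\Psi<0$.
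\end{proof}

\subsection{$\max\{5/3,\,2-\lambda\}$-Approximation for Fixed $\lambda$}
For a solution $z$ of~\eqref{eq:cover}, define
\[ x_{uv}=\frac12\sum_{S:\,|S\cap\{u,v\}|=1}z_S,\qquad y_{uv}=\sum_{S\supseteq\{u,v\}}z_S . \]
Then $x$ satisfies the triangle inequality and $x_{uv}+y_{uv}\ge1$. The value of $z$ is $Z=\sum_Ex_{uv}+\alpha\sum_{E^-}y_{uv}$.

Algorithm~\ref{alg:cover} takes the better of two roundings, a strategy used for $\alpha=1$ in~\cite{CLLN,CCLLNV}. The first is the cluster-based rounding of~\cite{CCLLNV}, which goes back to Kleinberg and Tardos~\cite{KT}. The second is the rounding of~\cite{VGW} with a different threshold. We use the amount by which the first beats a factor 2 as the budget for the second.

\begin{algorithm}[h]
\caption{\alg{coverLP}}\label{alg:cover}
\begin{algorithmic}
\State Compute $z$ by Lemma~\ref{lem:solve}
\State $\mathcal C_1$: until all nodes are clustered, draw $S$ with probability proportional to $z_S$ and make its unclustered nodes a cluster
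\State $\mathcal C_2$: pivot on the graph $F=\{uv:x_{uv}<3/7\}$ as in Theorem~\ref{thm:pivot}
\State Return the cheaper of $\mathcal C_1$ and $\mathcal C_2$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fixed}
Fix $\lambda_0,\eps>0$. For $\lambda\in[\lambda_0,1-\lambda_0]$, a derandomization of \alg{coverLP} runs in polynomial time and gives a $(\max\{5/3,2-\lambda\}+\eps)$-approximation.
\end{theorem}
\begin{proof}
A pair is together in $\mathcal C_1$ with probability $y/(y+2x)\le y/(1+x)$, and apart with probability $2x/(y+2x)\le2x/(1+x)$. Let $g(x)=2x^2/(1+x)$, which is increasing and convex for $x\ge0$. Define
\[ \sigma_{uv}=g(x_{uv})\quad(uv\in E),\qquad\sigma_{uv}=\alpha\max\{0,1-g(x_{uv})\}\quad(uv\in E^-). \]
We have $2x-2x/(1+x)=g(x)$ and $(1-x)(2-1/(1+x))=1-g(x)$. As $y\ge\max\{0,1-x\}$, it follows that
\begin{equation}\label{eq:first}
\mathbb E[\mathrm{cost}(\mathcal C_1)]\le2Z-\sum\sigma_{uv}.
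\end{equation}
After each draw, pairs of unclustered nodes have the same probabilities as before. The method of conditional expectations therefore achieves~\eqref{eq:first} deterministically.

Put $\beta=\min\{\alpha,1/2\}$ and $\kappa=\beta/(2+\beta)$, so $\kappa\le1/5$ and $\kappa\le\alpha/2$. We check Theorem~\ref{thm:pivot} for the budgets $\sigma_{uv}/\kappa$, using
\[ g(3/14)=\tfrac9{119},\qquad g(3/7)=\tfrac9{35}>\kappa,\qquad1-g(6/7)=\tfrac{19}{91}>\kappa . \]
An edge outside $F$ has $\sigma\ge9/35\ge\kappa$, and a non-edge in $F$ has $\sigma\ge26\alpha/35\ge\kappa\alpha$. This proves (i).

For (ii), let $ij,jk\in F$ and $ik\notin F$, and write $x=x_{ik}$. Then $3/7\le x\le x_{ij}+x_{jk}<6/7$. We must show that $\sigma_{ij}+\sigma_{jk}+\sigma_{ik}\ge\kappa(w^+_{ij}+w^+_{jk}+w^-_{ik})$.

\medskip\noindent\textbf{Case 1: $ij,jk,ik\in E$.}
By convexity the left side is at least $2g(x/2)+g(x)\ge18/119+9/35>2/5\ge2\kappa$.

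\medskip\noindent\textbf{Case 2: $ij,jk\in E$ and $ik\in E^-$.}
We need $2g(x/2)+\alpha(1-g(x))\ge\kappa(2+\alpha)$. Since $1-g(x)\ge\kappa$, it suffices to prove this with $\beta$ in place of $\alpha$. It then reads $2g(x/2)\ge\beta g(x)$, which holds because $g(x/2)\ge g(x)/4$.

\medskip\noindent\textbf{Case 3: $ij$ or $jk$ is a non-edge, and $ik\in E$.}
The right side is at most $\kappa$, and $\sigma_{ik}\ge\kappa$.

\medskip\noindent\textbf{Case 4: $ij$ or $jk$ is a non-edge, and $ik\in E^-$.}
The right side is at most $\kappa+\kappa\alpha$. The non-edge in $F$ contributes at least $26\alpha/35\ge\kappa$, and $\sigma_{ik}\ge\kappa\alpha$.

\medskip
Hence $\kappa\cdot\mathrm{cost}(\mathcal C_2)\le\sum\sigma_{uv}$. Adding this to~\eqref{eq:first} shows that the cheaper clustering costs at most
\[ \frac{2Z}{1+\kappa}=\frac{2+\beta}{1+\beta}\,Z=\max\{5/3,\,2-\lambda\}\,Z . \]
Apply Lemma~\ref{lem:solve} with $\eps/4$ in place of $\eps$.
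\end{proof}

\begin{corollary}
Let $\rho^*(\lambda)$ be the infimum of the factors achievable in polynomial time for a fixed $\lambda$. Then $\rho^*(\lambda)<2$ for every $\lambda\in(0,1)$. If the UGC holds and $\mathrm P\ne\mathrm{NP}$, then $\lim_{\lambda\to0}\rho^*(\lambda)=2$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:hard} and~\ref{thm:fixed}.
\end{proof}

\subsection{$(2+\eps)$-Approximation for \lcc}
\begin{theorem}\label{thm:uniform}
For all fixed $\lambda_0,\eps\in(0,1)$ there is a deterministic polynomial-time algorithm that, given $G$ and any $\lambda\in[\lambda_0,1)$, returns a $(2+\eps)$-approximation for \lcc. Under the UGC, a factor $2-\eps$ for this problem is NP-hard.
\end{theorem}
\begin{proof}
If $\lambda\ge1/(1+\eps)$, run \alg{splitLP}, whose factor is $1+1/\lambda\le2+\eps$. Otherwise $\lambda$ lies in the fixed interval $[\lambda_0,1/(1+\eps)]$, and we apply Theorem~\ref{thm:fixed}.

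For the lower bound, take $\alpha>2|E|$. Since $\OPT\le|E|$, a clustering within a factor 2 of optimal has no non-edge inside a cluster. A $(2-\eps)$-approximation would therefore give one for cluster deletion, which is NP-hard under the UGC~\cite{Adr,AKV,CXa}.
\end{proof}

\section{Discussion}
Under the stated hypotheses, 2 is the approximation threshold for \lcc on every interval $[\lambda_0,1)$. It is also the limiting threshold for fixed $\lambda\to0$, while on the whole interval $(0,1)$ no constant is possible.

Several questions remain. We have not removed the $\eps$ from Theorem~\ref{thm:uniform}, nor determined $\rho^*(\lambda)$ for any single $\lambda$ or the rate at which it approaches 2. For $\lambda>1/2$ the integrality gap of the metric LP lies between 2 and $1+1/\lambda$, and we do not know its value. Our algorithms do not cover degree-weighted \lcc. Finally, \alg{splitLP} needs only the metric LP and at most $n-1$ splits, but the exponent in the running time of \alg{coverLP} is very large. A practical algorithm with its guarantee would be of interest.

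\end{document}
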